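\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CPL}{\mathrm{CPL}}
\newcommand{\hs}{\heartsuit}
\newcommand{\cmh}[2]{\lceil #1:#2\rceil}
\newcommand{\Sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gB}{\mathfrak{B}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\gQ}{\mathfrak{Q}}
\newcommand{\gX}{\mathfrak{X}}
\newcommand{\gY}{\mathfrak{Y}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Homomorphism Preservation in the Finite\\
for Coalgebraic Predicate Logic and Counting Logics}
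\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Rossman's homomorphism preservation theorem beyond first-order
logic. Over finite monotone neighbourhood models, every formula of
coalgebraic predicate logic that is preserved under homomorphisms is
equivalent to an existential-positive formula of no greater rank. This
remains true if the given formula uses arbitrary unary generalized
quantifiers, or else an invariant linear order; neither is needed in the
resulting formula. In particular, a relational query that is defined with
counting or aggregation and is preserved under homomorphisms is a union of
conjunctive queries. We deduce a preservation theorem for all set functors
with an unconstrained successor relation, with arbitrary modalities. The
proof is a short construction with fibre products that does not rely on
Rossman's theorem. We also show that preservation can fail when the
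modalities are subject to axioms.
\end{abstract}

\section{Introduction}\label{sec:intro}

Few preservation theorems survive the restriction to finite structures.
There are two prominent exceptions. One is van Benthem's characterization of
modal logic, whose finite version is due to Rosen~\cite{Rosen}. The other is
the homomorphism preservation theorem, whose finite version was a
long-standing problem until Rossman proved it~\cite{Ros08}. It says that a
first-order formula preserved under homomorphisms of finite structures is
equivalent over finite structures to an existential-positive formula, that
is, to a union of conjunctive queries.

\emph{Coalgebraic predicate logic} (CPL) was introduced by Litak, Pattinson,
Sano and Schr\"oder~\cite{LPSS}, building on a language of
Chang~\cite{Chang}. It adds to first-order logic formulas
\[
  x\,\hs\,\cmh{y}{\phi},
\]
which apply a modality $\hs$, at the state $x$, to the set of all $y$
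satisfying $\phi$. The modality may be relational, graded, probabilistic or
given by neighbourhoods. A van Benthem--Rosen theorem for CPL is
available~\cite{SPL}. Litak et al.\ close their paper by proposing finite
model theory as a direction for research, and point to Rossman's theorem as
the other major result of its kind.

Two features of CPL stand in the way of lifting that theorem. First, a
neighbourhood modality behaves like a relation of unbounded arity. Second,
quantitative modalities compare cardinalities, while Rossman's construction
only produces structures that agree on first-order sentences. The second
difficulty is there without any coalgebra: can counting define a
homomorphism-closed query that is not a union of conjunctive queries? We
overcome both difficulties by one construction, with the following results.
\begin{itemize}
\item Over finite monotone neighbourhood models, CPL satisfies the
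  homomorphism preservation theorem with no increase in rank. The given
  formula may in addition use \emph{all} unary generalized quantifiers, or
  else an invariant linear order, and these are eliminated
  (Theorem~\ref{thm:main}).
\item Over finite relational structures, every homomorphism-closed query that
  is invariant under the $n$-round bijective game is existential-positive of
  rank at most $n$. This covers logics with grouping and aggregation. There
  are corresponding results on separation and on retracts, again with no
  increase in rank (\S~\ref{sec:cons}).
\item For every set functor with an unconstrained successor relation, and
  every choice of modalities, the CPL formulas preserved under relational
  homomorphisms of finite models are unions of conjunctive queries
  (Theorem~\ref{thm:functor}). Presburger and probabilistic modalities are
  instances.
\item The first result does not extend to all monotone coalgebraic semantics
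  (Proposition~\ref{prop:fail}).
\end{itemize}

The idea of the proof is as follows. Suppose that $\gB$ satisfies all
existential-positive sentences of rank $n+1$ true in $\gA$. We want
homomorphisms $\gA\to\gP$ and $\gQ\to\gB$, where $\gP$ and $\gQ$ are finite
and indistinguishable at rank $n+1$. By induction there is, for each element
$a$ of $\gA$, a solution $(\gP_a,\gQ_a)$ for rank $n$ which lies over $\gA$
and has \emph{only one point above $a$}. The fibre product of all the $\gP_a$
contains a copy of $\gA$. If one factor $\gP_a$ is exchanged for $\gQ_a$, the
product maps to $\gB$. But a point above $a$ cannot detect this exchange at
rank $n$. So each point of the first product has a counterpart in a product
that maps to $\gB$, and it remains to add up products in the right numbers.

We fix the languages in \S~\ref{sec:syntax} and prove the main theorem in
\S~\ref{sec:pres}. General functors are treated in \S~\ref{sec:functors}, and
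the limits of the results in \S~\ref{sec:fail}.

\subsection{Related Work}

Rossman's first proof~\cite{Ros08} preserves rank over unrestricted
structures but incurs a non-elementary increase over finite ones. His second
approach~\cite{Ros17}, through circuit lower bounds, gives a polynomial
increase. It also addresses non-uniform $\mathrm{AC}^0$, and thereby
order-invariant formulas. His third~\cite{Ros25} uses a generalized
Cai--F\"urer--Immerman construction to preserve rank in the finite. Thus
Theorem~\ref{thm:main} is known for plain first-order logic over all finite
relational structures.

The two later arguments bound the tree-depth of models that are minimal in
the homomorphism order. Cai--F\"urer--Immerman structures resist counting as
well. However, a bound on minimal models gives a preservation theorem only
when the minimal models generate the class, and a homomorphism-closed class
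may have none: consider the digraphs that contain a directed cycle. For
first-order classes, generation by minimal models follows from~\cite{Ros08}.
Our proof does not pass through minimal models.

Preservation theorems on sparse classes go back to Atserias, Dawar and
Kolaitis~\cite{ADK}. Harwath, Heimberg and Schweikardt~\cite{HHS} treat
modular counting on structures of bounded degree. Abramsky and
Reggio~\cite{AR} give an axiomatic account of resource-preserving versions of
the theorem, and van Benthem, ten Cate and Yang~\cite{BCY} study which modal
preservation theorems transfer to the finite. For the unrestricted model
theory of CPL over monotone neighbourhood frames, see Yamamoto~\cite{Yam}.

Several of our tools are classical: bijective games~\cite{Hella}, composition
arguments for sums and products in the style of Feferman and
Vaught~\cite{FV}, the opposition of even and odd subsets familiar
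from~\cite{CFI}, and the dual Ramsey theorem~\cite{GR}. The counting version
of the construction was suggested by Grohe's description of bounded-rank
counting logic in terms of homomorphism counts~\cite{Grohe}.

\section{Syntax, Semantics and Examples}\label{sec:syntax}

Fix a finite set $\Sigma$ of predicate symbols of positive arity and a set
$\Lambda$ of modal operators. The formulas of CPL~\cite{LPSS} are
\[
 \phi,\psi ::= x=y \mid P(\vec x)\mid\bot\mid\phi\to\psi\mid\forall x.\phi
 \mid x\hs\cmh{y_1}{\phi_1}\dots\cmh{y_k}{\phi_k},
\]
where $P\in\Sigma$ and $\hs\in\Lambda$ is $k$-ary. A
\emph{$\Lambda$-structure} consists of a set functor $T$ and, for each
$k$-ary $\hs$, maps $\Sem\hs_C:(\Pow C)^k\to\Pow(TC)$ that are natural with
respect to inverse images. A \emph{$T$-model} is a nonempty
$\Sigma$-structure on a set $C$ together with a map $\gamma:C\to TC$. The
modal formula above holds, with $x$ denoting $c$, if
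$\gamma(c)\in\Sem\hs_C(Z_1,\dots,Z_k)$, where $Z_i$ is the set of values of
$y_i$ that satisfy $\phi_i$. \emph{All models in this paper are finite.}

We consider two extensions of CPL.
\begin{itemize}
\item $\CPL^{\#}$ has, for every $k$ and every $Q\subseteq\mathbb N^k$, the
  formulas $Q\cmh{y_1}{\phi_1}\dots\cmh{y_k}{\phi_k}$, stating that
  $(|Z_1|,\dots,|Z_k|)\in Q$. Over finite models these express all unary
  generalized quantifiers, such as parity, majority and equicardinality.
\item $\CPL^{<}$ has atoms $x<y$, and is interpreted over models equipped
  with a linear order.
\end{itemize}
The \emph{rank} of a formula is its nesting depth of first-order quantifiers,
modal operators and counting quantifiers, taken together. A formula is
\emph{existential-positive}, or just \emph{positive}, if it is built from
equations, $\Sigma$-atoms, $\top$ and $\bot$ by $\wedge$, $\vee$, $\exists$
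and modal operators. Positive formulas contain neither $<$ nor counting
quantifiers.

\subsection*{Monotone Neighbourhood Models.}
Until the end of \S~\ref{sec:pres}, $\Lambda$ is a finite set of unary
operators, and \emph{model} means monotone neighbourhood model. That is, each
state $c$ has, for each $\hs\in\Lambda$, an upward closed family of subsets
of the carrier, its \emph{$\hs$-neighbourhoods}. The family may be empty. The
formula $x\hs\cmh y\phi$ says that the set defined by $\phi$ is a
$\hs$-neighbourhood of $x$. We write $A,B,X,Y$ for the carriers of
$\gA,\gB,\gX,\gY$.

\begin{defi}\label{def:hom}
A \emph{homomorphism} $f:\gA\to\gB$ is a map that preserves the predicates in
$\Sigma$ and is such that $f[W]$ is a $\hs$-neighbourhood of $f(a)$ whenever
$W$ is a $\hs$-neighbourhood of $a$. A formula $\phi$ is \emph{preserved
under homomorphisms} if $\gA\models\phi(\vec a)$ implies
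$\gB\models\phi(f\vec a)$ for all such $f$ and all $\vec a$. For
$\phi\in\CPL^<$ this is required for all choices of linear orders on $A$ and
on $B$.
\end{defi}

Homomorphisms therefore ignore the order, and a preserved formula is in
particular order-invariant. Positive formulas are preserved, by induction. In
the modal case, the image of the set defined by $\phi$ in $\gA$ is contained
in the set defined by $\phi$ in $\gB$, and neighbourhoods are closed under
supersets.

\begin{exa}
Read the neighbourhoods of a state as the sets of outcomes that a player can
force there. Homomorphisms are then the maps that transfer the player's
abilities. The positive formula $x\hs\cmh y{P(y)}$ says that she can force
$P$. Its models are not generated under homomorphisms by finitely many of
them, since the smallest witnessing neighbourhood can be arbitrarily large.
Nothing like this happens for unions of conjunctive queries.
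\end{exa}

\subsection*{Relational Structures.}
For $\Lambda=\emptyset$ we obtain finite relational structures with their
usual homomorphisms. Here $\CPL^\#$ is first-order logic with all unary
generalized quantifiers, and the positive formulas are, up to equivalence,
the unions of conjunctive queries.

\section{Preservation}\label{sec:pres}

Call a class $\mathcal K$ of models \emph{downward closed} if it contains
every model that has a homomorphism into a member of $\mathcal K$. The main
example is the class of all finite models. Others are the acyclic digraphs
and the $3$-colourable digraphs.

\begin{thm}[Homomorphism Preservation]\label{thm:main}
Let $\mathcal K$ be a downward closed class of finite models, and let $\phi$
be a formula of rank $n$ in $\CPL^\#$ or in $\CPL^<$. Then $\phi$ is
preserved under homomorphisms between members of $\mathcal K$ iff it is
equivalent over $\mathcal K$ to a positive formula of rank at most~$n$.
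\end{thm}

We treat the two logics in parallel, and speak of the \emph{counting case}
and the \emph{ordered case}. In \S~\ref{sec:comp} we reduce the theorem to
the existence of suitable companions of a model. These are constructed in
\S\S~\ref{sec:prod} and~\ref{sec:proof}.

\subsection{Back-and-Forth Equivalence and Companions}\label{sec:comp}

In the ordered case, the models compared in the next definition carry linear
orders, and $x<y$ counts as an atomic formula.

\begin{defi}
We write $(\gX,\vec x)\equiv_0(\gY,\vec y)$ if the two tuples satisfy the
same atomic formulas. Given $\equiv_n$, call $z\in X$ and $z'\in Y$
\emph{partners} if $(\gX,\vec xz)\equiv_n(\gY,\vec yz')$. We write
$(\gX,\vec x)\equiv_{n+1}(\gY,\vec y)$ if
$(\gX,\vec x)\equiv_0(\gY,\vec y)$ and the following hold.
\begin{enumerate}
\item[(E)] Every element of either model has a partner. In the counting case,
  moreover, some bijection $X\to Y$ maps every element to a partner.
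\item[(N)] For all $i$ and $\hs$, every $\hs$-neighbourhood $W$ of $x_i$ has
  a \emph{response}, that is, a $\hs$-neighbourhood of $y_i$ all of whose
  elements have a partner in $W$. The same holds with the two models
  interchanged.
\end{enumerate}
\end{defi}

Immediate inductions show that $\equiv_n$ is an equivalence relation, that
$\equiv_{n+1}$ implies $\equiv_n$, and that $\equiv_n$ persists when entries
are deleted, permuted or repeated in both tuples. We use these facts without
mention. When needed, we write $\equiv_n^\#$ for the relation of the counting
case. For $\Lambda=\emptyset$ it is equivalence in the $n$-round bijective
game.

\begin{lem}\label{lem:inv}
Tuples related by $\equiv_n$ satisfy the same formulas of rank at most $n$ of
$\CPL^\#$ in the counting case, and of $\CPL^<$ in the ordered case.
\end{lem}

\begin{proof}
Induction on formulas. First-order and counting quantifiers are handled by
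(E). If the set defined by $\phi$ is a $\hs$-neighbourhood of $x_i$, then by
induction any response to it is contained in the set defined by $\phi$ in
$\gY$. The latter set is therefore a $\hs$-neighbourhood of $y_i$. The
converse is symmetric.
\end{proof}

Since $\Sigma$ and $\Lambda$ are finite, there are up to equivalence only
finitely many positive formulas of rank at most $n$ in given free variables.
Let $\theta^n_{\gA,\vec a}$ be the conjunction of those true of $\vec a$ in
$\gA$.

Now fix models $\gA$ and $\gB$ and, in the ordered case, a linear order on
$A$. For $K\subseteq A$ we write $\vec k$ for an enumeration of $K$.

\begin{defi}
A map $g:K\to B$ is \emph{$n$-positive} if
$\gB\models\theta^n_{\gA,\vec k}(g\vec k)$.

A \emph{$K$-model} is a model $\gX$, here allowed to be empty, together with
a homomorphism $\pi:\gX\to\gA$, such that $K\subseteq X$,
$\pi^{-1}(k)=\{k\}$ for all $k\in K$, and the predicates of $\gX$ and $\gA$
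agree on $K$. We call $\pi(x)$ the \emph{colour} of $x$. In the ordered case
a $K$-model also carries a linear order for which $\pi$ is weakly increasing.
When $K$-models are compared by $\equiv_n$, each colour counts as a unary
predicate.
\end{defi}

\begin{thm}[Companions]\label{thm:comp}
In both cases, for every $n$-positive map $g:K\to B$ there are $K$-models
$\gP$ and $\gQ$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item there is a homomorphism $s:\gA\to\gP$ with $\pi s=\mathrm{id}_A$;
\item there is a homomorphism $h:\gQ\to\gB$ extending $g$;
\item $(\gP,\vec k)\equiv_n(\gQ,\vec k)$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:comp}]
We have seen that positive formulas are preserved. Conversely, let $\phi$ be
preserved. A sentence of rank $0$ is equivalent to $\top$ or $\bot$, so
assume that $n\ge1$ or that $\phi$ has a free variable. Let $\psi$ be the
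disjunction of the finitely many formulas $\theta^n_{\gA,\vec a}$ with
$\gA\in\mathcal K$ and $\gA\models\phi(\vec a)$. Then $\phi$ implies $\psi$
over $\mathcal K$.

Suppose that $\gB\in\mathcal K$ and
$\gB\models\theta^n_{\gA,\vec a}(\vec b)$ for one of these disjuncts. Then
$a_i\mapsto b_i$ is a well-defined $n$-positive map on the set $K$ of entries
of $\vec a$. Take companions $\gP$ and $\gQ$. They are nonempty by (a), (c)
and our assumption. They map to $\gA$, so they lie in $\mathcal K$. Now
$\gP\models\phi(\vec a)$ by (a), hence $\gQ\models\phi(\vec a)$ by (c) and
Lemma~\ref{lem:inv}, hence $\gB\models\phi(\vec b)$ by (b).
\end{proof}

The following lemma contains everything we need about $(n+1)$-positive maps.

\begin{lem}\label{lem:forth}
Let $g:K\to B$ be $(n+1)$-positive. Let $J$ be the finite set of all pairs
$\mu=(a_\mu,g_\mu)$ where $a_\mu\in A$ and $g_\mu$ is an $n$-positive
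extension of $g$ to $K\cup\{a_\mu\}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $a\in A$ equals $a_\mu$ for some $\mu\in J$.
\item If $W$ is a $\hs$-neighbourhood of $k\in K$ in $\gA$, then
  $\{g_\mu(a_\mu)\mid \mu\in J,\ a_\mu\in W\}$ is a $\hs$-neighbourhood of
  $g(k)$ in $\gB$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\theta_a(\vec x,y)=\theta^n_{\gA,\vec ka}$. The elements $b$ with
$\gB\models\theta_a(g\vec k,b)$ are exactly the values $g_\mu(a)$ with
$a_\mu=a$. (If $a\in K$, an equation in $\theta_a$ forces $b=g(a)$.) Let $x$
be the variable corresponding to $k$. The formulas $\exists y.\theta_a$ and
$x\hs\cmh y{\bigvee_{a\in W}\theta_a}$ are positive, have rank at most $n+1$,
and hold of $\vec k$. So they hold of $g\vec k$, which gives (i) and (ii).
\end{proof}

\subsection{Products and Sums}\label{sec:prod}

We specify neighbourhoods by \emph{generators}, the neighbourhoods being all
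their supersets. Both the homomorphism condition and (N) need only be checked
on generators.

\begin{defi}
The \emph{product} of a finite nonempty family $(\gX_\mu)_{\mu\in J}$ of
$K$-models consists of the tuples $(x_\mu)_{\mu\in J}$ whose entries all have
the same colour, which is also the colour of the tuple. We identify $k\in K$
with the constant tuple. A predicate holds iff it holds in every factor. The
$\hs$-neighbourhoods of $(x_\mu)$ are generated by the sets
\[
 \textstyle\prod_\mu W_\mu=
 \{(z_\mu)\text{ in the product}\mid z_\mu\in W_\mu\text{ for all }\mu\},
\]
where each $W_\mu$ is a $\hs$-neighbourhood of $x_\mu$ and \emph{the set of
colours $\pi[W_\mu]$ is the same for all $\mu$}. In the ordered case we order
the product first by colour and then lexicographically, using a fixed order
on~$J$.
\end{defi}

By the condition on colours, $\prod_\mu W_\mu$ projects onto each $W_\mu$.
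So the projections are homomorphisms, and the product is a $K$-model. If
$s_\mu:\gA\to\gX_\mu$ are homomorphisms with $\pi s_\mu=\mathrm{id}$, then
$s=(s_\mu)$ is such a homomorphism into the product, because
$s[W]=\prod_\mu s_\mu[W]$.

\begin{lem}\label{lem:prod}
Let $\vec x$ and $\vec y$ be tuples in the products of $(\gX_\mu)$ and
$(\gY_\mu)$, with projections $\vec x_\mu$ and $\vec y_\mu$. If
$(\gX_\mu,\vec x_\mu)\equiv_n(\gY_\mu,\vec y_\mu)$ for all $\mu$, then
$\vec x$ and $\vec y$ are related by $\equiv_n$.
\end{lem}

\begin{proof}
Induction on $n$. The atomic formulas true in a product are determined by
those true in the factors. For the inductive step, recall that partners have
the same colour. Choosing partners coordinatewise therefore yields an element
of the other product, which is a partner by induction. In the counting case,
applying the given bijections coordinatewise yields a bijection. This proves
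(E).

For (N), take a generator $\prod_\mu W_\mu$ and responses $W'_\mu$ to the
$W_\mu$. Add to $W'_\mu$ a partner of each element of $W_\mu$. It is still a
response, and now $\pi[W'_\mu]=\pi[W_\mu]$. Hence $\prod_\mu W'_\mu$ is a
generator. Each of its elements has a partner in $\prod_\mu W_\mu$, again
chosen coordinatewise. The other direction is symmetric.
\end{proof}

An \emph{index structure} $I$ is a finite nonempty set in the counting case,
and a finite nonempty linear order in the ordered case. We apply $\equiv_n$
to it as to a model with $\Sigma=\Lambda=\emptyset$.

\begin{defi}
The \emph{sum} of $K$-models $(\gX_i)_{i\in I}$ is their disjoint union with
the copies of $K$ identified. We refer to its elements by \emph{names}
$(i,z)$ with $z\in X_i$, so that $(i,k)$ names $k\in K$ for every $i$.
Colours are inherited, each predicate is the union of its interpretations in
the summands, and neighbourhoods are generated by those of the summands. In
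the ordered case we order the sum first by colour, then by index, and then as
in the summand. This is unambiguous, since each $k\in K$ is alone in its
colour.
\end{defi}

The sum is a $K$-model. The inclusions of the summands are homomorphisms, and
a map out of the sum is a homomorphism if its restrictions to the summands
are. The next lemma will determine which summands we use.

\begin{lem}\label{lem:index}
Let $J$ be finite and nonempty, and let $n\ge0$. There are an index structure
$I$, an index $o\in I$ and maps $p,q:I\to\Pow J$ with the following
properties, where $i\sim j$ means $(I,i)\equiv_n(I,j)$.
\begin{enumerate}[label=\textup{(I\arabic*)}]
\item $p(i)=\emptyset$ iff $i=o$, and $q(j)\neq\emptyset$ for all $j$.
\item For every $i\ne o$ there is $j\sim i$ with $q(j)=p(i)$. For every $j$
  there is $i\sim j$ with $p(i)=q(j)$.
\item For every tuple $\vec\jmath$ of at most $n$ indices there are indices
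  $j_\mu\sim o$, for $\mu\in J$, not occurring in $\vec\jmath$, such that
  $q(j_\mu)=\{\mu\}$ and all $(I,\vec\jmath j_\mu)$ are related by
  $\equiv_n$.
\item In the counting case, for every $\mu\in J$ there is a permutation
  $\sigma_\mu$ of $I$ such that $p(i)\sd q(\sigma_\mu i)\subseteq\{\mu\}$ for
  all $i$. Here $\sd$ is symmetric difference.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Counting case.} Fix $\mu_0\in J$. Take one index for each
$S\subseteq J$ of even size, with $p(S)=S$ and $q(S)=S\sd\{\mu_0\}$, and let
$o=\emptyset$. For each nonempty $S\subseteq J$ take $n+1$ further indices,
at which both $p$ and $q$ have value $S$. Tuples in a bare set that satisfy
the same equations are related by a permutation, so (I1)--(I3) follow. For
(I4), let $\sigma_\mu$ send an even set $S$ to $S\sd\{\mu\}\sd\{\mu_0\}$ and
fix the further indices.

\emph{Ordered case.} Let $I=\{-N,\dots,N\}$ for large $N$, and $o=0$. Let $q$
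run through the singleton subsets of $J$ with period $|J|$. Let $p$ agree
with $q$, except that $p(0)=\emptyset$. We use a standard
fact~\cite[Ch.~3]{Libkin}: two tuples in a finite linear order are related by
$\equiv_n$ if they are ordered alike and the corresponding intervals they cut
out have equal size or both have at least $2^n$ elements. For (I2), match
each nonzero index with itself, and match $j=0$ with $i=|J|$. For (I3), if
$N$ is large then any $n$ indices miss some block of $2^{n+1}+|J|$
consecutive indices. Take the middle $|J|$ indices of the block as the
$j_\mu$.
\end{proof}

\subsection{Proof of the Companion Theorem}\label{sec:proof}

We use induction on $n$, for all $K$ and $g$ simultaneously. For $n=0$ take
$\gP=\gA$, and let $\gQ$ have carrier $K$, the predicates induced from $\gA$,
and no neighbourhoods. Then $h=g$ is a homomorphism because $g$ is
$0$-positive.

Now let $g:K\to B$ be $(n+1)$-positive, and take $J$ from
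Lemma~\ref{lem:forth}. It is nonempty by part (i) of that lemma. For each
$\mu\in J$ the inductive hypothesis, applied to $g_\mu$, gives
$(K\cup\{a_\mu\})$-models $\gP_\mu,\gQ_\mu$ and homomorphisms $s_\mu,h_\mu$.
In particular these are $K$-models. For $S\subseteq J$, let
\[
 \gX_S=\text{the product whose $\mu$-th factor is }
 \begin{cases}\gQ_\mu&\text{if }\mu\in S,\\
 \gP_\mu&\text{if }\mu\notin S.\end{cases}
\]
By Lemma~\ref{lem:prod},
\begin{equation}\label{eq:all}
 (\gX_S,\vec k)\equiv_n(\gX_{S'},\vec k)\qquad\text{for all }S,S'\subseteq J.
\end{equation}
In both $\gP_\mu$ and $\gQ_\mu$, the only element of colour $a_\mu$ is
$a_\mu$ itself. Hence $\gX_S$ and $\gX_{S\sd\{\mu\}}$ have \emph{the same}
elements of colour $a_\mu$. Since
$(\gP_\mu,\vec ka_\mu)\equiv_n(\gQ_\mu,\vec ka_\mu)$ and the other factors
coincide, Lemma~\ref{lem:prod} also gives
\begin{equation}\label{eq:swap}
 (\gX_S,\vec kz)\equiv_n(\gX_{S\sd\{\mu\}},\vec kz)
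 \qquad\text{for all $z$ of colour }a_\mu .
\end{equation}

Take $I,o,p,q$ from Lemma~\ref{lem:index}. Let $\gP$ be the sum of
$(\gX_{p(i)})_{i\in I}$. Let $\gQ$ be the sum of $(\gX_{q(j)})_{j\in I}$ with
the following \emph{extra generators}. For each $k\in K$, each $\hs$ and each
$\hs$-neighbourhood $W$ of $k$ in $\gX_\emptyset$, the set
\[
 V(W)=\bigcup_{\mu\in J}
 \{(j,z)\mid j\sim o,\ q(j)=\{\mu\},\ z\in W,\ \pi(z)=a_\mu\}
\]
is a $\hs$-neighbourhood of $k$ in $\gQ$. This makes sense because such $z$
also belong to $\gX_{\{\mu\}}$. By (I3) and Lemma~\ref{lem:forth}(i) we have
$\pi[V(W)]=\pi[W]$, so $\gQ$ is still a $K$-model.

\medskip\noindent\emph{Condition (a).} The $s_\mu$ combine to a homomorphism
from $\gA$ into $\gX_\emptyset$, which is the summand of $\gP$ at $o$.

\medskip\noindent\emph{Condition (b).} For each $j\in I$ choose some
$\mu\in q(j)$, using (I1). On the summand at $j$, let $h$ be the projection
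to $\gQ_\mu$ followed by $h_\mu$. These homomorphisms all agree with $g$ on
$K$, so they define a map on $\gQ$. For an extra generator at $k$ we get
\[
 h[V(W)]=\{g_\mu(a_\mu)\mid \mu\in J,\ a_\mu\in\pi[W]\}.
\]
Since $\pi[W]$ is a $\hs$-neighbourhood of $k$ in $\gA$, this is a
$\hs$-neighbourhood of $g(k)$ by Lemma~\ref{lem:forth}(ii).

\medskip\noindent\emph{Condition (c).} Let $\vec x$ and $\vec y$ be equally
long tuples of names in $\gP$ and $\gQ$, with index tuples $\vec\imath$ and
$\vec\jmath$. Write $\vec x|i$ for the subtuple of $\vec x$ with index $i$,
regarded as a tuple in $\gX_{p(i)}$, and likewise $\vec y|j$. Call $\vec x$
and $\vec y$ \emph{$r$-matched} if $(I,\vec\imath)\equiv_r(I,\vec\jmath)$ and
\[
 (\gX_{p(i)},\vec k\,(\vec x|i))\equiv_r(\gX_{q(j)},\vec k\,(\vec y|j))
\]
for all corresponding entries $i$ of $\vec\imath$ and $j$ of $\vec\jmath$.

\begin{clm}\label{clm:match}
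Let $r\le n$. If $\vec x$ and $\vec y$ are $r$-matched and have length at
most $n+1-r$, then $(\gP,\vec k\vec x)\equiv_r(\gQ,\vec k\vec y)$.
\end{clm}

\begin{proof}
Induction on $r$. Let $r=0$. Colours determine which elements lie in $K$. An
equation or $\Sigma$-atom holds in a sum iff its arguments lie in a common
summand and it holds there, and all summands agree on $K$. The order is
determined by colours, indices and the orders of the summands. So the two
tuples satisfy the same atomic formulas.

Now let the tuples be $(r+1)$-matched and of length at most $n-r$, where
$r+1\le n$. Call $i,j\in I$ \emph{compatible} if
$(I,\vec\imath i)\equiv_r(I,\vec\jmath j)$. Every index on either side has a
compatible one, and in the counting case the choice can be made bijectively.
For compatible $i,j$ we have
\begin{equation}\label{eq:summand}
 (\gX_{p(i)},\vec k\,(\vec x|i))\equiv_{r+1}
 (\gX_{q(j)},\vec k\,(\vec y|j)).
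\end{equation}
Indeed, either $i$ and $j$ are corresponding entries of $\vec\imath$ and
$\vec\jmath$, or both subtuples are empty and \eqref{eq:all} applies. If $z$
and $z'$ are partners for \eqref{eq:summand}, then appending $(i,z)$ and
$(j,z')$ gives $r$-matched tuples. By induction, $(i,z)$ and $(j,z')$ are
then partners in $\gP$ and $\gQ$.

This yields (E). In the counting case, combine the bijection of indices with
the bijections given by \eqref{eq:summand}. The latter preserve colours, and
so fix $K$. It also yields (N) for every generator that comes from a summand:
respond in a compatible summand, using \eqref{eq:summand}.

It remains to respond to an extra generator $V(W)$ at $k$. Take indices
$j_\mu$ for $\vec\jmath$ as in (I3). Choose $i$ compatible with one of them,
and hence with all. Then $i$ does not occur in $\vec\imath$. By
\eqref{eq:all} and $r+1\le n$, there is a $\hs$-neighbourhood $U$ of $k$ in
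$\gX_{p(i)}$ such that every $u\in U$ has some $z\in W$ with
$(\gX_{p(i)},\vec ku)\equiv_r(\gX_\emptyset,\vec kz)$. Given $u$ and $z$,
pick $\mu$ with $a_\mu=\pi(z)$. By \eqref{eq:swap},
\[
 (\gX_{p(i)},\vec ku)\equiv_r(\gX_{\{\mu\}},\vec kz).
\]
So appending $(i,u)$ and $(j_\mu,z)$ gives $r$-matched tuples, and
$(j_\mu,z)\in V(W)$. By induction, the copy of $U$ in the summand at $i$ is a
response to $V(W)$.
\end{proof}

We now show $(\gP,\vec k)\equiv_{n+1}(\gQ,\vec k)$. The atomic condition
holds since both are $K$-models. By Claim~\ref{clm:match} with $r=n$ and by
\eqref{eq:swap}, the elements $(i,z)$ of $\gP$ and $(j,z)$ of $\gQ$ are
partners whenever $i\sim j$ and
\begin{equation}\label{eq:partner}
 p(i)=q(j),\qquad\text{or}\qquad
 p(i)\sd q(j)=\{\mu\}\ \text{ with }\ a_\mu=\pi(z).
\end{equation}

For (E), property (I2) supplies partners for all elements of $\gQ$, and for
all $(i,z)$ in $\gP$ with $i\ne o$. A partner of $(o,z)$ is $(j_\mu,z)$,
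where $a_\mu=\pi(z)$ and $j_\mu$ comes from (I3) for the empty tuple. In the
counting case, choose for each colour $a$ some $\mu$ with $a_\mu=a$, and map
every $(i,z)$ of colour $a$ to $(\sigma_\mu i,z)$. By (I4) this is a
bijection on the elements of each colour. It maps elements to partners by
\eqref{eq:partner}, as any two indices are related by $\sim$ in this case.

For (N), consider first a generator from a summand of $\gQ$, or from a
summand of $\gP$ other than the one at $o$. Respond with the same set in the
identical summand on the other side provided by (I2). The remaining
generators are the neighbourhoods $W$ in the summand of $\gP$ at $o$, and the
sets $V(W)$ in $\gQ$. These are responses to each other. Indeed, by
\eqref{eq:partner}, each $(j,z)\in V(W)$ is a partner of $(o,z)$, and each
$z\in W$ occurs in some $(j,z)\in V(W)$. This proves (c), and with it
Theorems~\ref{thm:comp} and~\ref{thm:main}.\qed

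\begin{rem}
The even and odd sets in Lemma~\ref{lem:index} correspond to the terms with
positive and negative sign in the formal product
$\prod_\mu(\gP_\mu-\gQ_\mu)$. Equation~\eqref{eq:swap} says that, seen from
any single element, one factor of this product vanishes. This is why the
counts match exactly.
\end{rem}

\subsection{Aggregation, Separation and Retracts}\label{sec:cons}

The proof of Theorem~\ref{thm:main} uses the syntax of $\phi$ only through
Lemma~\ref{lem:inv}. It therefore also proves the following.

\begin{cor}\label{cor:sem}
Let $n\ge1$. A class of finite models with distinguished tuples of a fixed
length that is closed under homomorphisms and under $\equiv^\#_n$ is defined
by a positive formula of rank at most~$n$.\qed
\end{cor}

\begin{exa}
The aggregate logic of Hella, Libkin, Nurmonen and Wong~\cite{HLNW} models
the grouping and aggregation of SQL, with arbitrary aggregate functions and
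numerical predicates. Every query it defines on finite relational structures,
with non-numerical input and output, is invariant under the $n$-round
bijective game for some $n$; see \cite{HLNW} and \cite[Ch.~8]{Libkin}. By
Corollary~\ref{cor:sem}, such a query is preserved under homomorphisms iff it
is a union of conjunctive queries.
\end{exa}

In the next result the given sentence need not be preserved at all.

\begin{cor}[Separation]
Let $\mathcal U$ be a class of finite models closed under homomorphisms, and
let $\mathcal D$ be downward closed. Suppose that a sentence of rank $n\ge1$
in $\CPL^\#$ or $\CPL^<$ is true throughout $\mathcal U$ and false throughout
$\mathcal D$, under all linear orders in the latter case. Then so is some
positive sentence of rank at most~$n$.
\end{cor}

\begin{proof}
Take $\bigvee_{\gA\in\mathcal U}\theta^n_\gA$. If $\gB\in\mathcal D$
satisfied a disjunct $\theta^n_\gA$, then Theorem~\ref{thm:comp} with
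$K=\emptyset$ would give $\gP\in\mathcal U$ and $\gQ\in\mathcal D$ with
$\gP\equiv_n\gQ$. This contradicts Lemma~\ref{lem:inv}.
\end{proof}

Rossman~\cite{Ros08} obtains a statement of the following form for
first-order equivalence of relational structures, with a non-elementary loss
in rank.

\begin{cor}[Retracts]
Let $n\ge1$. Finite models $\gA$ and $\gB$ satisfy the same positive
sentences of rank at most $n$ iff they are retracts of finite models $\gA'$
and $\gB'$, respectively, with $\gA'\equiv^\#_n\gB'$.
\end{cor}

\begin{proof}
A model and its retracts satisfy the same positive sentences, which gives one
direction. For the other, apply Theorem~\ref{thm:comp} with $K=\emptyset$
both ways, obtaining $\gA\to\gP\equiv^\#_n\gQ\to\gB$ and
$\gB\to\gP'\equiv^\#_n\gQ'\to\gA$. Forget the colours and form the disjoint
unions $\gA'=\gP\sqcup\gQ'$ and $\gB'=\gQ\sqcup\gP'$, with neighbourhoods
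generated by those of the parts. They retract onto $\gA$ and $\gB$. By
induction on $r$, tuples in the two unions are related by $\equiv^\#_r$ if
their corresponding parts are: take the union of the two bijections, and
respond to each generator in the corresponding part. Hence
$\gA'\equiv_n^\#\gB'$.
\end{proof}

\section{Functors with a Successor Relation}\label{sec:functors}

We return to general $\Lambda$-structures. The operators may now have any
arity and need not be monotone. We assume no compactness, boundedness or
separation.

\begin{defi}
An \emph{unconstrained successor relation} for $T$ is a natural
transformation $\rho$ from $T$ to the covariant powerset functor that is
surjective at every finite set. It equips each $T$-model with the relation
$R=\{(c,d)\mid d\in\rho(\gamma(c))\}$. A \emph{relational homomorphism} of
$T$-models is a map that preserves $R$ and the predicates in $\Sigma$.

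Identify $m\in\mathbb N$ with $\{0,\dots,m-1\}$. We call $\rho$
\emph{symmetric} if for every $m$ there is $t\in Tm$ with $\rho(t)=m$ that is
fixed by $Tf$ for all permutations $f$ of $m$.
\end{defi}

If $\Diamond$ is the diamond induced by $\rho$, then $R(x,y)$ is expressed by
$x\Diamond\cmh z{z=y}$.

\begin{exa}
Taking supports gives a symmetric unconstrained successor relation for the
multiset functor and for the discrete subdistribution functor. Symmetry is
witnessed by uniform weights. This covers graded modalities, Presburger
modalities with arbitrary coefficients and congruences, and probabilistic
modalities. For the list functor, taking the set of entries gives an
unconstrained successor relation that is not symmetric.
\end{exa}

\begin{thm}\label{thm:functor}
Consider any $\Lambda$-structure over a functor $T$ with an unconstrained
successor relation $\rho$. A CPL formula $\phi$ of rank $n$ is preserved
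under relational homomorphisms of finite $T$-models iff it is equivalent over
finite $T$-models to an existential-positive first-order formula over
$\Sigma\cup\{R\}$ of rank at most $2n$. If $\rho$ is symmetric, rank at most
$n$ suffices.
\end{thm}

We use Ramsey theory to choose coalgebra structures on which the modalities
are definable from a linear order. A surjection $f:m\to j$ is \emph{rigid} if
the values $0,\dots,j-1$ make their first appearances in increasing order.
Rigid surjections are closed under composition. The theorem of Graham and
Rothschild~\cite{GR} states that for all $m\ge j\ge1$ and $c\ge 1$ there is
$N$ with the following property: for every $c$-colouring of the rigid
surjections $N\to j$ there is a rigid surjection $e:N\to m$ such that the
maps $fe$, for rigid $f:m\to j$, all have the same colour.

Let $\Lambda_0$ be the finite set of operators in $\phi$, let $d$ bound their
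arities, and put $r=2^d$. The \emph{theory} of $t\in Tj$ is the set of pairs
$(\hs,\vec Z)$ with $\hs\in\Lambda_0$ and $t\in\Sem\hs_j(\vec Z)$. For each
$j$ there are finitely many theories.

\begin{lem}\label{lem:ramsey}
There are elements $t_m\in Tm$ with $\rho(t_m)=m$, for $m\in\mathbb N$, and
theories $\tau_0,\dots,\tau_r$, such that $Tf(t_m)$ has theory $\tau_j$ for
every rigid surjection $f:m\to j$ with $j\le r$.
\end{lem}

\begin{proof}
Choose any $t_0\in T\emptyset$, and let $\tau_0$ be its theory. For $m\ge1$,
call $t\in Tm$ \emph{homogeneous with profile} $(\tau_1,\dots,\tau_r)$ if it
has the properties required of $t_m$. Images of such an element under rigid
surjections are homogeneous with the same profile, by naturality of $\rho$
and closure under composition.

Let $m\ge r$. For large $N$, choose $t\in TN$ with $\rho(t)=N$, and colour
each rigid $f:N\to j$ with the theory of $Tf(t)$. Applying the
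Graham--Rothschild theorem successively for $j=1,\dots,r$ gives a rigid
$e:N\to m$ such that $Te(t)$ is homogeneous. As there are finitely many
profiles, one of them occurs for infinitely many $m$. Taking images, it
occurs for all $m\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:functor}]
Existential-positive formulas over $\Sigma\cup\{R\}$ are clearly preserved.
Conversely, let $\phi$ be preserved. We \emph{lift} any linearly ordered
finite $(\Sigma\cup\{R\})$-structure on a set $C$ to a $T$-model by putting
$\gamma(c)=T\iota(t_m)$, where $\iota:m\to C$ lists the $R$-successors of $c$
in increasing order. By naturality of $\rho$, the successor relation of the
lift is $R$.

Let $\hs\in\Lambda_0$ be $k$-ary, let $Z_1,\dots,Z_k\subseteq C$, and let
$\chi:C\to2^k$ be their joint characteristic function. Factor
$\chi\iota=uf$, with $f:m\to j$ a rigid surjection and $u:j\to2^k$ injective.
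Thus $j\le r$, and $u$ lists the values of $\chi$ on the successors of $c$ in
order of first appearance. By naturality,
\[
 \gamma(c)\in\Sem\hs_C(Z_1,\dots,Z_k)\iff
 Tf(t_m)\in\Sem\hs_j(Y_1,\dots,Y_k),
\]
where $Y_l=\{i<j\mid u(i)_l=1\}$. By Lemma~\ref{lem:ramsey}, the right-hand
side depends only on $\hs$ and $u$. Each of the finitely many possible lists
$u$ is described by a Boolean combination of statements of the form ``some
successor has value $\alpha$'' and ``some successor with value $\alpha$
precedes all successors with value $\beta$''. These need at most two nested
quantifiers.

Replacing modal operators recursively, we obtain a first-order formula
$\phi^<$ over $\Sigma\cup\{R,<\}$, of rank at most $2n$, that holds in an
ordered structure iff $\phi$ holds in its lift. Homomorphisms of
$(\Sigma\cup\{R\})$-structures are relational homomorphisms of their lifts,
whatever the orders. So $\phi^<$ is preserved in the sense of
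Definition~\ref{def:hom}. By Theorem~\ref{thm:main}, applied without modal
operators, it is equivalent to an existential-positive $\psi$ of rank at most
$2n$. Finally, the identity is a relational homomorphism in both directions
between any finite $T$-model and a lift of its underlying
$(\Sigma\cup\{R\})$-structure. Hence $\phi$ and $\psi$ agree on all finite
$T$-models.

If $\rho$ is symmetric, define the lift using permutation-invariant elements
$t_m$ instead. It then does not depend on the order, and the truth of
$\gamma(c)\in\Sem\hs_C(\vec Z)$ depends only on the sizes of the fibres of
$\chi\iota$. So each modal operator can be replaced by a single counting
quantifier. The counting case of Theorem~\ref{thm:main} gives rank at
most~$n$.
\end{proof}

\section{Failure of Preservation}\label{sec:fail}

For any $\Lambda$-structure with unary monotone operators, a $T$-model
induces a monotone neighbourhood model, in which $W$ is a $\hs$-neighbourhood
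of $c$ iff $\gamma(c)\in\Sem\hs_C(W)$. Definition~\ref{def:hom} thus applies
to $T$-models, and one might hope for a preservation theorem for every such
structure. But the induced models need not form a downward closed class, and
the theorem can fail.

\begin{prop}\label{prop:fail}
Interpret $\Lambda=\{\Box,\Diamond\}$ over Kripke frames as usual. For
suitable $\Sigma$, some CPL sentence is preserved under homomorphisms of the
induced neighbourhood models of finite Kripke models, but is not equivalent
over finite Kripke models to a positive sentence.
\end{prop}

\begin{proof}
The homomorphisms in question are the maps that preserve $\Sigma$ and send
the successor set of each state \emph{onto} that of its image.

By Ajtai and Gurevich~\cite{AG}, there is a relational first-order sentence
$\alpha$ that is monotone in a predicate $P$ over finite structures, but is
not equivalent over them to any sentence in which $P$ occurs only positively.
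For every other predicate $S$ of $\alpha$, including equality, add a new
symbol $\bar S$ of the same arity. Put
\[
 \beta=\bigvee_S\exists\vec u.(S\vec u\wedge\bar S\vec u)\ \vee\
 \Bigl(\alpha\wedge\bigwedge_S\forall\vec u.(S\vec u\vee\bar S\vec u)\Bigr).
\]
Then $\beta$ is preserved under surjective homomorphisms of finite
structures. This is clear for the first disjunct. If the source satisfies the
second disjunct and the target falsifies the first, then the homomorphism is
injective and reflects every $S$ and $\bar S$. So it is an isomorphism apart
from enlarging $P$, and the target satisfies the second disjunct.

Let $\phi$ say that some state has a nonempty successor set on which the
induced $\Sigma$-structure satisfies $\beta$. This CPL sentence is preserved.
Consider the models whose accessibility relation is universal and in which
each $\bar S$ is the complement of $S$. There $\phi$ is equivalent to
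$\alpha$, while $\Box$ and $\Diamond$ act as $\forall$ and $\exists$. A
positive equivalent of $\phi$ would thus yield an equivalent of $\alpha$ that
is positive in $P$, a contradiction.
\end{proof}

\begin{rem}
Containing a directed cycle is preserved under homomorphisms and is not
existential-positive. So Theorem~\ref{thm:main} does not extend to binary
generalized quantifiers. The same property explains why counting and order
are treated separately. Together they define majority and all numerical
predicates, and hence all properties in non-uniform $\mathrm{TC}^0$
(cf.~\cite{BIS}). The theorem for the combined logic would therefore imply
that $\mathrm{NL}$ is not contained in non-uniform $\mathrm{TC}^0$.
\end{rem}

\section{Conclusions and Further Work}\label{sec:concl}

Homomorphism preservation in the finite is not special to first-order logic.
It holds, rank for rank, in the presence of monotone neighbourhood modalities
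together with arbitrary counting or with an invariant order. For relational
homomorphisms it holds in every instance of CPL with an unconstrained
successor relation.

We have not classified the monotone $\Lambda$-structures that satisfy the
theorem for the homomorphisms of Definition~\ref{def:hom}. By
Theorem~\ref{thm:main} and Proposition~\ref{prop:fail}, the answer depends on
the one-step axioms. It also remains open whether the factor $2$ in
Theorem~\ref{thm:functor} can be removed. Finally, quantifiers of higher
arity cannot be eliminated, but one may ask whether a preserved formula can
always be rewritten positively using homomorphism-closed quantifiers of the
same arity.

\begin{thebibliography}{99}\small

\bibitem{AR} S.~Abramsky and L.~Reggio. Arboreal categories and equi-resource
homomorphism preservation theorems. \emph{Ann. Pure Appl. Logic} 175, 2024.

\bibitem{AG} M.~Ajtai and Y.~Gurevich. Monotone versus positive.
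\emph{J. ACM} 34(4), 1987.

\bibitem{ADK} A.~Atserias, A.~Dawar and Ph.~Kolaitis. On preservation under
homomorphisms and unions of conjunctive queries. \emph{J. ACM} 53(2), 2006.

\bibitem{BIS} D.~A.~M.~Barrington, N.~Immerman and H.~Straubing. On
uniformity within $\mathrm{NC}^1$. \emph{J. Comput. Syst. Sci.} 41(3), 1990.

\bibitem{BCY} J.~van Benthem, B.~ten Cate and X.~Yang. When do modal
definability and preservation theorems transfer to the finite?
arXiv:2603.12171, 2026.

\bibitem{CFI} J.-Y.~Cai, M.~F\"urer and N.~Immerman. An optimal lower bound
on the number of variables for graph identification.
\emph{Combinatorica} 12(4), 1992.

\bibitem{Chang} C.~C.~Chang. Modal model theory. In \emph{Cambridge Summer
School in Mathematical Logic}, Lecture Notes in Math.\ 337, Springer, 1973.

\bibitem{FV} S.~Feferman and R.~Vaught. The first order properties of
products of algebraic systems. \emph{Fund. Math.} 47, 1959.

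\bibitem{GR} R.~L.~Graham and B.~L.~Rothschild. Ramsey's theorem for
$n$-parameter sets. \emph{Trans. Amer. Math. Soc.} 159, 1971.

\bibitem{Grohe} M.~Grohe. Counting bounded tree depth homomorphisms. In
\emph{LICS}, 2020.

\bibitem{HHS} F.~Harwath, L.~Heimberg and N.~Schweikardt. Preservation and
decomposition theorems for bounded degree structures.
\emph{Log. Methods Comput. Sci.} 11(4), 2015.

\bibitem{Hella} L.~Hella. Logical hierarchies in PTIME.
\emph{Inform. and Comput.} 129(1), 1996.

\bibitem{HLNW} L.~Hella, L.~Libkin, J.~Nurmonen and L.~Wong. Logics with
aggregate operators. \emph{J. ACM} 48(4), 2001.

\bibitem{Libkin} L.~Libkin. \emph{Elements of Finite Model Theory}.
Springer, 2004.

\bibitem{LPSS} T.~Litak, D.~Pattinson, K.~Sano and L.~Schr\"oder. Model
theory and proof theory of coalgebraic predicate logic.
\emph{Log. Methods Comput. Sci.} 14(1:22), 2018.

\bibitem{Rosen} E.~Rosen. Modal logic over finite structures.
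\emph{J. Logic Lang. Inform.} 6, 1997.

\bibitem{Ros08} B.~Rossman. Homomorphism preservation theorems.
\emph{J. ACM} 55(3), 2008.

\bibitem{Ros17} B.~Rossman. An improved homomorphism preservation theorem
from lower bounds in circuit complexity. In \emph{ITCS}, 2017.

\bibitem{Ros25} B.~Rossman. Equi-rank homomorphism preservation theorem on
finite structures. In \emph{CSL}, 2025.

\bibitem{SPL} L.~Schr\"oder, D.~Pattinson and T.~Litak. A van Benthem/Rosen
theorem for coalgebraic predicate logic. \emph{J. Logic Comput.} 27(3), 2017.

\bibitem{Yam} K.~Yamamoto. Correspondence, canonicity, and model theory for
monotonic modal logics. arXiv:1904.12997, 2019.

\end{thebibliography}
\end{document}
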